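\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B}
\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\fp}{f.p.}

\begin{document}

\title[The ABJM Bethe Equations and the Twisted Index]
{The ABJM Bethe Equations and the Twisted Index to All Orders in $1/N$}
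\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The topologically twisted index of the $U(N)_k\times U(N)_{-k}$ ABJM theory
is a sum over solutions of a system of Bethe equations. Bobev, Hong and Reys
conjectured a formula for the contribution of the standard solution, exact up to
terms exponentially small in $\sqrt N$. We prove their formula at the
superconformal point, for every level $k$ and all fluxes, and we compute its
constant term. The proof rests on an explicit description of all Bethe roots
with exponential accuracy and on a factorization of the Jacobian of the Bethe
equations.
\end{abstract}

\maketitle

\section{Introduction}

Supersymmetric localization reduces partition functions of certain quantum field
theories to finite-dimensional problems. One such partition function is the
topologically twisted index of a three-dimensional gauge theory on the product of a
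circle and a Riemann surface of genus $\g$, see \cite{BZ1, BZ2}. The index is a sum
over solutions of a system of algebraic equations, the Bethe equations of the
theory. Each summand is an elementary product times a power of the Jacobian of the
system.

The ABJM theory \cite{ABJM} depends on a rank $N$ and a level $k$. It has $2N$ Bethe
equations. Benini, Hristov and Zaffaroni \cite{BHZ} described the large $N$ limit of
a particular solution, which we call the standard solution. They found that the
logarithm of its contribution $Z$ grows as $N^{3/2}$ and accounts for the entropy of
supersymmetric black holes in $AdS_4$. Corrections to this growth law are interpreted
as quantum corrections to the entropy.

In 2022 Bobev, Hong and Reys \cite{BHR1, BHR2} deduced from numerical data a formula
for all power corrections at once. At the superconformal point the formula reads
\[
-\frac{\log|Z|}{1-\g}=\frac{\pi\sqrt{2k}}3\Big(\hat N^{3/2}-\frac3k\hat N^{1/2}\Big)
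+\frac12\log\hat N+{\rm const}+O(e^{-c\sqrt N}),
\qquad \hat N=N-\frac k{24}+\frac2{3k}.
\]
They posed the problem of deriving the formula analytically and of finding the constant.

In this paper we prove the formula for every $k$. The constant is obtained as an
integral of an elementary function.

The Bethe equations relate two products of hyperbolic tangents: each product has a
prescribed square at the zeros of the other. We write down two quotients of sines
which have this property and contain an arbitrary odd function. A linear boundary
problem in a strip determines that function. In this way we locate all Bethe roots,
including the extreme ones, with exponentially small error. The shifted rank
$\hat N$ appears when the two ends of the chain of roots are matched.

The same models give a solution of the linearized Bethe equations. With its help we
turn the Jacobian into a resultant. After that $\log|Z|$ is expressed through a few
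sums over the roots, and these sums differ from integrals only by explicit terms.

\medskip

The logarithmic term was first observed numerically in \cite{LPRZ}. Closed
expressions for the constant term were recently obtained by Hong \cite{H} and
Hosseini \cite{Ho}, starting from high precision numerical solutions. In \cite{BCHR}
the formula is related to the Airy formula for the partition function on the squashed
sphere. To our knowledge, the literature contains no proof of the formula.

\medskip

Two classical devices are used below. Our uniqueness argument is a complex variant of
the convexity argument of Yang and Yang \cite{YY}. Gluing local models with
exponentially small discrepancies is familiar from the asymptotic theory of
orthogonal polynomials, see \cite{D}.

\medskip

The papers \cite{BHR1, BHR2} also contain a formula for general chemical potentials.
We do not prove that more general formula. As in those papers, the statement concerns
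the standard solution, and we do not compare its contribution with the contributions
of other solutions.

\medskip

Section \ref{sec bethe} contains the equations and the conjecture. The local models
are constructed in Section \ref{sec models}. In Section \ref{sec solution} we show
that the standard solution exists and is described by the models, see Theorem
\ref{existence}. The Jacobian is factorized in Section \ref{sec jacobian}. Our main
result is Theorem \ref{main} in Section \ref{sec index}.

\section{The Bethe Equations of the ABJM Theory}\label{sec bethe}

\subsection{The index, \cite{BHZ, BHR1}}
Fix positive integers $k,N$, a genus $\g\ne1$, and real fluxes $\n_1,\dots,\n_4$ with
sum $2(1-\g)$. At {\it the superconformal point} the four chemical potentials equal
$1/2$, and the four fugacities equal $i$. {\it The Bethe equations} are
\begin{equation}\label{bethe}
x_m^k\prod_{n=1}^N\Big(\frac{x_m-i\tilde x_n}{x_m+i\tilde x_n}\Big)^2=1,\qquad
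\tilde x_m^k\prod_{n=1}^N\Big(\frac{x_n-i\tilde x_m}{x_n+i\tilde x_m}\Big)^2=1,
\qquad m=1,\dots,N.
\end{equation}
Let $\B$ be the Jacobian matrix of the left hand sides with respect to
$\log x_m,\log\tilde x_m$. Up to a factor of modulus one, the contribution of a
solution to the index is
\begin{multline}\label{Z}
Z=\Big[\frac1{\det\B}\prod_m x_m^N\tilde x_m^N\prod_{m\ne n}
\Big(1-\frac{x_m}{x_n}\Big)\Big(1-\frac{\tilde x_m}{\tilde x_n}\Big)\Big]^{1-\g}\\
\times\prod_{m,n}(\tilde x_n-ix_m)^{\n_1+\n_2-2+2\g}\,(x_m-i\tilde x_n)^{\n_3+\n_4-2+2\g},
\end{multline}
see formulas (9)--(12) in \cite{BHR1}. The choice $\n_a=(1-\g)/2$ is called {\it the
universal twist}.

\subsection{The standard solution}
Write $x_n=e^{iu_n}$, $\tilde x_n=e^{i\tilde u_n}$ and introduce new variables
$a=(a_n^\pm)$ by
\[
i\tilde u_n=a_n^+-\frac{i\pi}4+\frac{i\pi}k,\qquad
iu_n=a_n^-+\frac{i\pi}4+\frac{i\pi}k .
\]
Let $\Omega\subset\C^{2N}$ be the convex domain where $0<\Im(a_m^+-a_n^-)<\pi$ for all
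$m,n$. Equivalently, $|\Re(\tilde u_m-u_n)|<\pi/2$. For $0<\Im s<\pi$ set
$\theta(s)=\Log(-i\tanh(s/2))$, where $\Log$ is the principal branch. Then
\[
\theta'(s)=1/\sinh s,\qquad \theta(i\pi-s)=-\theta(s),\qquad
\theta(-\bar s)=\overline{\theta(s)} .
\]
Define holomorphic functions on $\Omega$,
\[
\Phi_n^+=k\Big(a_n^+-\frac{i\pi}4\Big)+2\sum_m\theta(a_n^+-a_m^-),\qquad
\Phi_n^-=k\Big(a_n^-+\frac{i\pi}4\Big)+2\sum_m\theta(a_m^+-a_n^-).
\]
The left hand sides of \eqref{bethe} are $(-1)^{N+1}\exp\Phi_m^\mp$. A point
$a\in\Omega$ is called {\it a standard solution} if
\begin{equation}\label{log bethe}
\Phi_n^\pm(a)=\pm i\pi(2n-N-1),\qquad n=1,\dots,N.
\end{equation}
These are equations (2.32) of \cite{BHZ} with the integers
$(n_j,\tilde n_j)=(1-j,j-N)$. This is the choice which selects the solution of
\cite{BHZ, BHR1, BHR2}, see \cite{H}.

For any $a\in\Omega$ let $\B(a)$ be the Jacobian matrix of $\Phi$. At a solution it
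agrees with $\B$ up to the order of rows and columns. We have
\begin{equation}\label{B}
(\B v)_m^+=kv_m^++\sum_nK_{mn}(v_m^+-v_n^-),\qquad
(\B v)_n^-=kv_n^-+\sum_mK_{mn}(v_m^+-v_n^-),
\end{equation}
where $K_{mn}=2/\sinh(a_m^+-a_n^-)$. Note that $\Im K_{mn}<0$ on $\Omega$.

\begin{lemma}\label{inverse}
Let $\B$ be given by \eqref{B} with arbitrary numbers $K_{mn}$, $\Im K_{mn}<0$. Choose
$\Lambda\ge N$ so that $|K_{mn}|\le\Lambda$ for all $m,n$ and $-\Im K_{mn}\ge1/\Lambda$
for $|m-n|\le1$. Then $\B$ is invertible and $\|\B^{-1}\|\le C\Lambda^8$, where $C$
depends only on $k$.
\end{lemma}

\begin{proof}
Let $\|v\|=1$ and $\|\B v\|=\epsilon$. Take the imaginary part of the identity
\[
\sum_m\bar v_m^+(\B v)_m^+-\sum_n\bar v_n^-(\B v)_n^-
=k\|v^+\|^2-k\|v^-\|^2+\sum_{m,n}K_{mn}|v_m^+-v_n^-|^2 .
\]
We get $|v_m^+-v_n^-|^2\le\Lambda\epsilon$ for $|m-n|\le1$. Hence
$|v_m^+-v_n^-|\le2N\sqrt{\Lambda\epsilon}$ for all $m,n$. Now \eqref{B} gives
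$k|v_n^\pm|\le\epsilon+2\Lambda^{7/2}\sqrt\epsilon$. One of the coordinates of $v$ has
modulus at least $(2\Lambda)^{-1/2}$, and the lemma follows.
\end{proof}

\begin{corollary}\label{unique}
There is at most one standard solution. It satisfies $a_n^-=\overline{a_n^+}$ and
$a_{N+1-n}^\pm=\pm i\pi/2-a_n^\pm$.
\end{corollary}

\begin{proof}
The difference of two standard solutions is annihilated by the average of $\B$ over the
segment joining them. The average is invertible by Lemma \ref{inverse}. The
conjugation $a_n^\pm\mapsto\overline{a_n^\mp}$ transforms $\Phi_n^\pm$ into
$\overline{\Phi_n^\mp}$. {\it The reflection} $a_n^\pm\mapsto\pm i\pi/2-a^\pm_{N+1-n}$
transforms $\Phi_n^\pm$ into $-\Phi^\pm_{N+1-n}$. Both maps preserve $\Omega$ and
\eqref{log bethe}.
\end{proof}

For $a\in\Omega$ with distinct coordinates set
\begin{equation}\label{H}
\cH(a)=|\det\B(a)|\ \frac{\prod_{m,n}|2\sinh(a_m^+-a_n^-)|}
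{\prod_\pm\prod_{m\ne n}|2\sinh((a_m^\pm-a_n^\pm)/2)|}\ .
\end{equation}

\begin{lemma}\label{ZH}
If $a$ is the standard solution and its coordinates are distinct, then
$|Z|=\cH(a)^{\g-1}$ for all fluxes.
\end{lemma}

\begin{proof}
By Corollary \ref{unique} we have $\sum_n\Re a_n^\pm=0$. So all monomial factors in
\eqref{Z} have modulus one, and
\[
\prod_{m,n}|\tilde x_n-ix_m|=\prod_{m,n}\Big|2\cosh\frac{a_n^+-a_m^-}2\Big|,\qquad
\prod_{m,n}|x_m-i\tilde x_n|=\prod_{m,n}\Big|2\sinh\frac{a_n^+-a_m^-}2\Big| .
\]
The reflection interchanges these two products, so they are equal. Their exponents in
\eqref{Z} add up to $2(\g-1)$.
\end{proof}

\begin{conjecture}[\cite{BHR1}, formula (17)]\label{conj}
Fix $k$ and set $\hat N=N-\frac k{24}+\frac2{3k}$. There are numbers $C(k)$ and $c>0$
such that, for the universal twist, the contribution of the standard solution satisfies
\begin{equation}\label{formula}
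-\frac{\log|Z|}{1-\g}=\frac{\pi\sqrt{2k}}3\Big(\hat N^{3/2}-\frac3k\hat N^{1/2}\Big)
+\frac12\log\hat N+C(k)+O(e^{-c\sqrt N}).
\end{equation}
\end{conjecture}

\section{Local Models}\label{sec models}

From now on $k$ is fixed and $N$ is large. The letters $c,C$ denote positive constants
which depend only on $k$ and may change from line to line. Set
\[
\beta=\frac k{24}+\frac1{3k},\qquad \ell=\pi\sqrt{\frac{\hat N}{2k}},\qquad
\la_\pm=\ell\pm\frac{i\pi}4,\qquad M=\frac{N+1}2 .
\]
The definition of $\hat N$ is equivalent to the relation
\begin{equation}\label{match}
\frac{k\la_+\la_-}{\pi^2}+\frac12-\beta=M .
\end{equation}
A quantity is called {\it small} if it is $O(e^{-c\ell})$, uniformly in all indices and
variables involved. We write $A\approx B$ if $A-B$ is small, and $A\sim B$ if $A/B-1$
is small. A small quantity stays small after multiplication by a power of $\ell$ or
of $N$.

\subsection{The phase function}
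For $\Re t>0$ set
\[
f(t)=k\Log(1+e^{-2t})-2\Log(1-e^{-kt}).
\]
Then $e^{f(t)}=(2\cosh t)^k/(2\sinh(kt/2))^2$ and $\int_0^\infty f\,dt=\pi^2\beta$. Define
\[
\omega(t)=\frac i{2\pi}\int_\R f(|r|)\coth(t-r)\,dr,\qquad 0<\Im t<\pi .
\]
We have $\omega(i\pi-t)=-\omega(t)$ and $\omega(-\bar t)=\overline{\omega(t)}$.

Let $d=\min(1,2\pi/k)$. Let $T$ be the strip $|\Im t|<\pi/2$ without the points of the
imaginary axis with $|t|\ge d$. On the upper half of $T$ set
\begin{equation}\label{z0}
z_0(t)=i\Big(\omega(t)-\frac k2\log(2\cosh t)+\log\big(-2i\sinh(kt/2)\big)\Big),
\end{equation}
where both logarithms are real on the interval $(0,id)$. Finally, set
\begin{equation}\label{muR}
\mu(x)=2\coth\frac{2x}k-\frac k{\sinh x},\qquad R(x)=1-\frac12\,\mu(x)\coth x .
\end{equation}

\begin{lemma}\label{phase}
${}$
\begin{enumerate}
\item[(i)] The function $z_0$ extends to an odd holomorphic function on $T$, real on $\R$.
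\item[(ii)] For $\Re t\ge2$ we have $\omega(t)=i\pi\beta+O(e^{-c\Re t})$ and
$z_0(t)=\pi(\frac12-\beta)+O(e^{-c\Re t})$.
\item[(iii)] Set $\rho=z_0'/\pi$. Then
\[
\int_\R f(|t|)e^{-2ixt/\pi}dt=\frac{\pi^2\mu(x)}{2x},\qquad
\int_\R\rho(t)e^{-2ixt/\pi}dt=R(x),\qquad R(0)=1-2\beta.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By the Plemelj formula, the boundary value of $\Re\omega$ on $\R\setminus0$ is
$f(|t|)/2$. So $\Im z_0$ vanishes there. Near the origin $\Re\omega$ differs from a
Poisson integral of $-\log|r|$ by a bounded function. Hence
$\Re\omega=-\log|t|+O(1)$, and $\Im z_0$ is bounded near the origin. By the reflection
principle $z_0$ extends to $T$. It is real on $\R$ and imaginary on $(0,id)$, hence odd.

Write $\omega(t)-i\pi\beta=\frac i{2\pi}\int f(|r|)(\coth(t-r)-1)\,dr$. For
$0<\Im t\le\pi/2$ let the path go around the point $r=\Re t$ along the lower unit
semicircle. The kernel is then $O(\min(1,e^{-2\Re(t-r)}))$, and $f$ decays
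exponentially. This gives the estimate for $\omega$. For $\Im t>\pi/2$ use the two
symmetries of $\omega$. In the first quadrant $z_0=\pi/2+i(\omega-f/2)$, and part (ii)
follows.

The Fourier transforms of $\log(1+e^{-2|t|})$ and $-\log(1-e^{-k|t|})$ at a point $p$
are
\[
\frac2{p^2}-\frac\pi{p\sinh(\pi p/2)}\qquad\text{and}\qquad
\frac\pi p\coth\frac{\pi p}k-\frac k{p^2}.
\]
This gives the first formula in (iii). On the real line,
\[
z_0(t)=\frac\pi2\operatorname{sign}t-\frac1{2\pi}\,{\rm p.v.}\!\int_\R f(|r|)\coth(t-r)\,dr .
\]
The Fourier transform of ${\rm p.v.}\coth t$ is $-i\pi\coth(\pi p/2)$. Differentiating,
we get the second formula. The value $R(0)$ follows from (ii).
\end{proof}

\subsection{Approximate roots}
Set
\[
s(t)=\ell-\log(2\cosh t),\qquad z_\pm(t)=\frac{k\la_\pm}\pi\,t+z_0(t).
\]
Thus $z_+-z_-=ikt/2$ and $z_-(\bar t)=\overline{z_+(t)}$. Consider the domains
\begin{align*}
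V&=\{|\Im t|<3/2\}\setminus\{|\Re t|\le1/2,\ |\Im t|\ge d/2\},\\
W&=\{1<\Im t<\pi-1\}\cup\{|\Re t|<1,\ d/4<\Im t<\pi-d/4\}.
\end{align*}
By Lemma \ref{phase}, $z_0$ and $z_0'$ are bounded on $V$. So on $V$ we have
\begin{equation}\label{Imz}
z_\pm'=\frac{k\ell}\pi+O(1),\qquad
\Im z_\pm=\frac{k\ell}\pi\Im t\pm\frac k4\Re t+O(1).
\end{equation}

The parallelogram $|\Re t|\le3\ell/2$, $|\Im t+\frac\pi{4\ell}\Re t|\le d/8$ lies in
$V$. Since $\Re z_+'>0$, the function $z_+$ is injective on it. By Rouch\'e's theorem,
the equation $z_+(t)=\pi y$ has a solution $t=t_y$ in the parallelogram for every $y$ in
a rectangle
\begin{equation}\label{rect}
|\Re y|\le2N/3,\qquad|\Im y|\le c\ell .
\end{equation}
The function $y\mapsto t_y$ is odd and holomorphic. By \eqref{Imz}, every point of $V$
with $|\Re t|\le\ell+2$ at which $z_+$ is real has the form $t_y$. Lemma \ref{phase} and
\eqref{match} give
\begin{equation}\label{bulk}
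t_y\approx\la_-+\frac{\pi^2(y-M)}{k\la_+},\qquad
s(t_y)\approx\frac{i\pi}4-\frac{\pi^2(y-M)}{k\la_+}\qquad\text{for }\ \Re y\ge N/4 .
\end{equation}

Let $I=\{1,\dots,N\}$ and $J=\{\frac12,\frac32,\dots,N+\frac12\}$. For $n\in I\cup J$ set
$n^*=\min(n,2M-n)$ and
\[
\al_n^+=\begin{cases}s(t_{n^*})&\text{if }n<M,\\ i\pi/2-s(t_{n^*})&\text{if }n\ge M,\end{cases}
\qquad\qquad\al_n^-=\overline{\al_n^+} .
\]
The numbers $\al=(\al_n^\pm)_{n\in I}$ are called {\it the approximate roots}. The
numbers with $n\in J$ are auxiliary. By \eqref{bulk} we have $\al_M^+\approx i\pi/4$. So
the whole collection is invariant under the reflection up to a small error. In
particular, $\sum_I\Re\al_n^\pm\approx0$ and $\sum_J\Re\al_n^\pm\approx0$. Also by
\eqref{bulk},
\begin{equation}\label{overlap}
\al_n^+\approx s(t_n)\qquad\text{for all }\ n\le3N/5 .
\end{equation}

\begin{lemma}\label{position}
We have $c\ell^{-3}\le\Im\al_n^+\le\pi/2-c\ell^{-3}$ and
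$c\ell^{-2}\le\Re(\al_n^+-\al^+_{n+1/2})\le C\ell^{-1}$. In particular, $\al\in\Omega$.
\end{lemma}

\begin{proof}
Let $y\ge1/2$ be real and $t_y=\tau+i\upsilon$. We have
$dt_y/dy=\frac{\pi^2}{k\ell}(1+O(1/\ell))$, so $\tau\ge c/\ell$. Since
$\Im z_+(\tau)=k\tau/4$ and $\Im z_+(t_y)=0$, the first formula in \eqref{Imz} gives
$\upsilon=-\frac{\pi\tau}{4\ell}(1+O(1/\ell))$. Therefore, for $y\le M$, the number
$\Im s(t_y)=-\arctan(\tanh\tau\tan\upsilon)$ lies between $c\ell^{-3}$ and
$\pi/4+O(1/\ell)$. This proves the first statement. The number $-s'(t_y)=\tanh t_y$ has
argument $O(1/\ell)$ and modulus between $c/\ell$ and $C$. This proves the second.
\end{proof}

\subsection{The models}
On $V$ define the even functions
\begin{equation}\label{models}
G_\pm=e^{-k(s\pm i\pi/4)/2}\ \frac{\sin z_\pm(t)}{\sinh(kt/2)},\qquad
Y_\pm=\tanh t\,\cot z_\pm(t),\qquad s=s(t).
\end{equation}
We regard them as meromorphic functions of $s\in s(V)$. They are finite and non-zero at
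$t=0$. At a zero of $G_\pm$ we have $\sin^2z_\mp=-\sinh^2(kt/2)$, that is,
$e^{k(s\mp i\pi/4)}G_\mp^2=-1$. This is the local form of the Bethe equations.

Our choice of $z_0$ has the following effect. For $t\in V$ with $\Im t>0$, formula
\eqref{z0} gives
\begin{equation}\label{outer}
G_\pm=e^{\eta_\pm(t)}\big(1-e^{2iz_\pm}\big),\qquad
Y_\pm=-i\tanh t\ \frac{1+e^{2iz_\pm}}{1-e^{2iz_\pm}},
\end{equation}
where
\begin{equation}\label{eta}
\eta_\pm(t)=\omega(t)-\frac{ik\la_\pm}\pi\Big(t-\frac{i\pi}2\Big)
=-iz_\pm-\frac k2\Big(s\pm\frac{i\pi}4\Big)-\log\big(-2i\sinh(kt/2)\big).
\end{equation}
The first expression in \eqref{eta} is holomorphic in the whole strip $0<\Im t<\pi$. It
changes sign under $t\mapsto i\pi-t$, that is, under $s\mapsto s+i\pi$. So does $\tanh t$.

Consider $s$ as a point of the cylinder $\C/2\pi i\Z$. The map $s(t)$ is injective on
$W$ and sends $i\pi/2$ to the end $\Re s=+\infty$. The sets $s(V)$, $s(V)+i\pi$, $s(W)$
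cover the cylinder. On these three sets define a pair of functions $(G,Y)$ to be
\[
\big(G_+(s),\,Y_+(s)\big),\qquad\big(1/G_+(s-i\pi),\,-Y_+(s-i\pi)\big),\qquad
\big(e^{\eta_+(t)},\,-i\tanh t\big),
\]
respectively. Let $\sigma=\pi^2/(8k\ell)$. The restrictions of the three pairs to
$\Re s>\sigma$ are called {\it the right models}. The restrictions of the three pairs
\[
\big((-1)^NG(i\pi/2-s),\ -Y(i\pi/2-s)\big)
\]
to $\Re s<3\sigma$ are called {\it the left models}.

\begin{lemma}\label{compatible}
If $(G,Y)$ and $(\tilde G,\tilde Y)$ are two of the six models, then $G\sim\tilde G$ and
$Y\sim\tilde Y$ on their common domain.
\end{lemma}

\begin{proof}
If $t\in V\cap W$ and $|\Re t|\le\ell+2$, then $\Im z_+\ge c\ell$ by \eqref{Imz}, because
$1>\pi/4$. For two right models, or two left models, the lemma now follows from
\eqref{outer} and the behavior under $t\mapsto i\pi-t$.

It remains to consider the strip $\sigma<\Re s<3\sigma$. Set
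$\zeta(s)=\pi M-\frac{k\la_+}\pi(s-\frac{i\pi}4)$ and
\[
G_0=2e^{-k\la_+/2}\sin\zeta,\qquad Y_0=\cot\zeta\qquad\text{for }\ |\Im s-\pi/4|<\pi/2 .
\]
Extend these functions by $G_0(s+i\pi)=1/G_0(s)$ and $Y_0(s+i\pi)=-Y_0(s)$. Since
$\zeta(i\pi/2-s)=\pi(N+1)-\zeta(s)$, the pair $(G_0,Y_0)$ is preserved by the
transformation which defines the left models. So it is enough to check that the three
original pairs satisfy $G\sim G_0$, $Y\sim Y_0$ when $\sigma<|\Re s|<3\sigma$ and
$|\Im s-\pi/4|<\pi/2$.

At such points $\zeta$ stays at distance at least $c$ from $\frac\pi2\Z$. On $s(V)$ take
$t\approx\ell-s$. Then $z_+\approx\zeta$ by Lemma \ref{phase} and \eqref{match}, and the
claim follows from \eqref{models}. On the other two sets we have $\Im s>0.9$. By
\eqref{outer} and \eqref{Imz} we may replace the model there by
$(e^{\eta_+(t)},-i\tanh t)$ with $t\approx s-\ell$. Since $\omega(t)\approx-i\pi\beta$,
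this gives $G\sim-ie^{-k\la_+/2+i\zeta}\sim G_0$ and $Y\sim i\sim Y_0$.
\end{proof}

\section{Construction of the Standard Solution}\label{sec solution}

\subsection{Gluing the models}
Define
\[
g_\pm(s)=\prod_{n\in I}\tanh\frac{s-\al_n^\pm}2,\qquad
X_\pm(s)=2e^{-\ell-s}\ \frac{\prod_{n\in J}(e^{2s}-e^{2\al_n^\pm})}
{\prod_{n\in I}(e^{2s}-e^{2\al_n^\pm})}\ .
\]

\begin{proposition}\label{gluing}
For each of the six models $(G,Y)$, the ratios $g_+/G$ and $X_+/Y$ are holomorphic on the
domain of the model, and $g_+\sim G$, $X_+\sim Y$ there.
\end{proposition}

By complex conjugation the same holds for $g_-,X_-$, with $G_-,Y_-,\eta_-,-i\pi/2$ in
place of $G_+,Y_+,\eta_+,i\pi/2$.

\begin{proof}
Let $U_1,\dots,U_6$ be the domains of the models and $G_1,\dots,G_6$ their first
components. By Lemma \ref{compatible} the functions $\epsilon_{jl}=\Log(G_j/G_l)$ are
small and form an additive cocycle. The overlaps lie in $|\Re s|\le\ell+C$, and the
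covering admits a partition of unity $\chi_l$ with gradients $O(\ell)$.

Set $v_j=\sum_l\chi_l\epsilon_{jl}$. The derivatives $\partial v_j/\partial\bar s$ agree
on the overlaps. They define a small function on the cylinder whose support has area
$O(\ell)$. Let $v$ be its convolution with $\frac1{2\pi}\coth(s/2)$. Then the functions
$v_j-v$ are holomorphic and small, and the functions $G_je^{v-v_j}$ glue into a
meromorphic function on the cylinder.

The glued function is finite and non-zero at both ends. By \eqref{bulk} and the proof of
Lemma \ref{position}, for positive $n\in\frac12\Z$ we have $\Re s(t_n)>\sigma$ exactly
when $n<M$, and $\Re s(t_n)>-3\sigma$ exactly when $n\le M$. So the zeros of the glued
function are the points $\al_n^+$, $n\in I$, its poles are the points $\al_n^++i\pi$,
and all of them are simple. Hence it is a constant multiple of $g_+$. Both $g_+$ and
$e^{\eta_+}$ tend to $1$ as $\Re s\to+\infty$, so the constant is $\approx1$.

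The same argument applies to the second components. The glued function has zeros at
$\al_n^+$ and $\al_n^++i\pi$ for $n\in J$, poles at such points for $n\in I$, and simple
poles at both ends. As $\Re s\to+\infty$, both $X_+$ and $-i\tanh t$ have the leading
term $2e^{s-\ell}$.
\end{proof}

Set $h(t)=\tanh t\,\tanh(kt/2)$.

\begin{corollary}\label{values}
Let $t=t_{n^*}$. For $n\in J$ we have
\[
X_+'(\al_n^+)\sim z_+'(t),\qquad X_-(\al_n^+)\sim ih(t).
\]
For $n\in I$ we have
\begin{gather*}
\Res_{\al_n^+}X_+\sim-\frac{\tanh^2t}{z_+'(t)},\qquad
X_-(\al_n^+)\sim i\tanh t\,\coth\frac{kt}2,\\
|g_+'(\al_n^+)|\sim2e^{-k\ell/2}\,\big|e^{f(t)/2}z_+'(t)\coth t\big|,
\end{gather*}
and
\begin{equation}\label{diagonal}
k+2\,\frac{g_\mp'(\al_n^\pm)}{g_\mp(\al_n^\pm)}\ \approx\
\frac{2X_\mp(\al_n^\pm)}{\Res_{\al_n^\pm}X_\pm}\ .
\end{equation}
\end{corollary}

\begin{proof}
Each point $\al_n^\pm$ lies in the domain of a model together with a disc of radius
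$c/\ell$. By Proposition \ref{gluing} and Cauchy's estimate, it suffices to check the
formulas for the models. All values involved are bounded by a power of $\ell$.

Let $n<M$. Use \eqref{models} with $ds/dt=-\tanh t$ and $z_-(t)=\pi n-ikt/2$. This gives
all formulas except the last. For $n\in I$ we have $\cot z_-=i\coth(kt/2)$, so
\[
k+2\frac{G_-'}{G_-}=2\Big(z_-'\cot z_--\frac k2\coth\frac{kt}2\Big)\frac{dt}{ds}
=2z_+'\cot z_-\ \frac{dt}{ds}=\frac{2Y_-}{\Res Y_+}\ .
\]

Let $n\ge M$. Near $\al_n^+$ the models of $g_+,g_-,X_+,X_-$ are the functions
$(-1)^NG_+$, $(-1)^N/G_-$, $-Y_+$, $Y_-$ evaluated at $i\pi/2-s$. They give the same
values. The lower signs in \eqref{diagonal} follow by conjugation.
\end{proof}

\subsection{Theorem on existence}

\begin{theorem}\label{existence}
For all large $N$ the standard solution $a$ exists, and $a_n^\pm\approx\al_n^\pm$.
Moreover, $\cH(a)\sim\cH(\al)$.
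\end{theorem}

\begin{proof}
First we show that
\begin{equation}\label{approx}
\Phi_n^\pm(\al)\approx\pm i\pi(2n-N-1).
\end{equation}
In the half-strip $\Re s>\sigma$, $0<\Im s<\pi/2$, the function
$L(s)=i\pi N/2+\sum_{m\in I}\theta(s-\al_m^-)$ is the branch of $\log g_-$ which vanishes
at $+\infty$. Parametrize the half-strip by $t$ with $\Re t<0$, $0<\Im t<\pi/2$. For such
$t\in V$ we have $\Im z_->0$. Indeed, this holds on the negative axis, and $\Im z_-$
increases with $\Im t$. By Proposition \ref{gluing} and \eqref{outer}, we obtain
$L\approx\eta_-$ on $W$ and $L\approx\eta_-+\Log(1-e^{2iz_-})$ on $V$.

Let $n\in I$, $n<M$, and take $t=-t_n$. Then $z_-=-\pi n+ikt_n/2$, and the logarithm in
\eqref{eta} equals $kt_n/2+\Log(1-e^{-kt_n})+i\pi/2$. Hence
\[
L(\al_n^+)\approx i\pi n-\frac{i\pi}2-\frac k2\Big(\al_n^+-\frac{i\pi}4\Big).
\]
This is \eqref{approx} for the upper sign and $n<M$.

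By Lemma \ref{position}, the first and second derivatives of $\Phi$ are $O(\ell^C)$ in
the ball of radius $\ell^{-4}$ around $\al$. The reflection moves $\al$ by a small
amount, so $\Phi^+_{N+1-n}(\al)\approx-\Phi_n^+(\al)$. This gives \eqref{approx} for
$n\ge M$. Conjugation gives the lower sign.

By Lemmas \ref{inverse} and \ref{position} we have $\|\B(\al)^{-1}\|=O(\ell^C)$. Let $b$
be the right hand side of \eqref{log bethe}. The map
$a\mapsto a-\B(\al)^{-1}(\Phi(a)-b)$ is therefore a contraction of a ball of radius
$e^{-c\ell}$ around $\al$ into itself. Its fixed point is the standard solution.

Finally, $\B(\al)^{-1}\B(a)$ differs from the identity by a small matrix, so
$\det\B(a)\sim\det\B(\al)$. The other factors in \eqref{H} are $O(N^2)$ in number. Each
of them has a small relative change by Lemma \ref{position}.
\end{proof}

\section{The Jacobian}\label{sec jacobian}

\subsection{A determinant identity}
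Let $Q_\pm(w)$ be monic polynomials of degree $N$ with roots $w_n^\pm$. Let $P_\pm(w)$ be
monic polynomials of degree $N+1$. Assume that all $4N+2$ roots are distinct. Set
$\cX_\pm=P_\pm/Q_\pm$ and $r_n^\pm=\Res_{w_n^\pm}\cX_\pm$. Define an operator
$\mathbb L$ on $\C^{2N}$ by
\[
(\mathbb Lv)_n^\pm=\frac{\cX_\mp(w_n^\pm)}{r_n^\pm}\,v_n^\pm
-\sum_m\frac{v_m^\mp}{w_n^\pm-w_m^\mp}\ .
\]

\begin{lemma}\label{det}
Up to sign,
\[
\det\mathbb L=\kappa\ \frac{\prod_{P_+(w)=0}\cX_-(w)\ \prod_n\cX_+(w_n^-)}{\prod_nr_n^+r_n^-},
\qquad\text{where}\quad\kappa=\sum_{P_+(w)=0}\frac1{\cX_+'(w)\,\cX_-(w)}\ .
\]
\end{lemma}

\begin{proof}
All determinants are taken up to sign, in monomial bases. Let $E_j$ be the space of
polynomials of degree less than $j$. Let $D_\pm$ be the Vandermonde determinant of the
roots of $Q_\pm$, and let $\cR$ denote the resultant.

Write $\sum_nv_n^\pm/(w-w_n^\pm)=A_\pm/Q_\pm$ with $A_\pm\in E_N$. The map
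$v\mapsto(A_+,A_-)$ has determinant $D_+D_-$, and
\begin{equation}\label{Lv}
(\mathbb Lv)_n^\pm=\pm\,\frac{A_+P_--A_-P_+}{P_\pm Q_\mp}\,(w_n^\pm).
\end{equation}
Let $\Delta$ be the determinant of the map
\[
E_N\oplus E_N\oplus\C\to E_{2N+1},\qquad(A_+,A_-,q)\mapsto A_+P_--A_-P_++qQ_+Q_- .
\]
Compose this map with taking the values at the points $w_n^\pm$ and the coefficient of
$w^{2N}$. We see that the map sending $(A_+,A_-)$ to the numerators in \eqref{Lv} has
determinant $D_+D_-\cR(Q_+,Q_-)\Delta$. The product of the denominators is
$D_+^2D_-^2\cR(Q_+,Q_-)^2\prod r_n^+r_n^-$. Hence
\[
\det\mathbb L=\frac\Delta{\cR(Q_+,Q_-)\prod r_n^+r_n^-}\ .
\]

The Sylvester map $E_{N+1}\oplus E_{N+1}\to E_{2N+2}$,
$(A_+,A_-)\mapsto A_+P_--A_-P_+$, has determinant $\cR(P_+,P_-)\ne0$. Let
$A^*=(A_+^*,A_-^*)$ be the preimage of $Q_+Q_-$. By Lagrange interpolation at the roots
of $P_+$, the coefficient of $w^N$ in $A_+^*$ equals $\kappa$. Consider the monomial basis
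of $E_N\oplus E_N$ together with the vectors $A^*$ and $(0,w^N)$. This system has
determinant $\kappa$, and its image has determinant $\Delta$. So
$\Delta=\kappa\,\cR(P_+,P_-)$.

It remains to note that $\cR(P_+,P_-)/\cR(P_+,Q_-)=\prod_{P_+(w)=0}\cX_-(w)$ and
$\cR(P_+,Q_-)/\cR(Q_+,Q_-)=\prod_n\cX_+(w_n^-)$.
\end{proof}

\subsection{Factorization of the Jacobian}
For a function $F(t)$ we write $\sum_IF$ for $\sum_{n\in I}F(t_{n^*})$. We use the same
notation for $J$ and for products.

\begin{theorem}\label{jacobian}
We have
\[
\frac{|\det\B(\al)|}{\prod_{n\in I}|g_+'(\al_n^+)|^2}\ \sim\
4e^{(kN-1)\ell}\ \Big|\sum\nolimits_J\frac1{hz_+'}\Big|\
\frac{\prod_J|h|}{\prod_I|e^fh|}\ .
\]
\end{theorem}

\begin{proof}
Formula \eqref{B} can be rewritten as
\[
(\B(\al)v)_n^\pm=\Big(k+2\frac{g_\mp'}{g_\mp}(\al_n^\pm)\Big)v_n^\pm
-\sum_m\frac{2v_m^\mp}{\sinh(\al_n^\pm-\al_m^\mp)}\ .
\]
Replace the diagonal entries by the right hand sides of \eqref{diagonal}, and call the
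new matrix $\B'$. Since $\|\B(\al)^{-1}\|=O(\ell^C)$, we have $\det\B(\al)\sim\det\B'$.

Put $w=e^{2s}$ and define $\cX_\pm$ by $X_\pm(s)=2e^{-\ell-s}\cX_\pm(w)$. The zeros and
poles of $\cX_\pm$ are distinct by Lemma \ref{position}. We have
$\B'=4\,\mathbb D\mathbb L\mathbb D$, where $\mathbb D$ is the diagonal matrix with
entries $e^{\al_n^\pm}$. Apply Lemma \ref{det} and return to the variable $s$, using
$dw=2w\,ds$. The products of the numbers $e^{\al_n^\pm}$ over $I$ or over $J$ have
modulus $\approx1$. Complex conjugation interchanges the signs $+$ and $-$. We obtain
\[
|\det\B'|\sim4^{N+1}e^{-\ell}\ \Big|\sum_{n\in J}\frac1{(X_+'X_-)(\al_n^+)}\Big|\
\frac{\prod_{n\in I\cup J}|X_-(\al_n^+)|}{\prod_{n\in I}|\Res_{\al_n^+}X_+|^2}\ .
\]
Now substitute the values from Corollary \ref{values}. In the sum over $J$ this causes a
small absolute error. It is also a small relative error, because
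$\sum_J1/(hz_+')\approx4\ell/\pi$ by Lemma \ref{first sums} below. The proof of that lemma
does not use the present theorem.
\end{proof}

\section{Asymptotics of the Index}\label{sec index}

\subsection{The main theorem}
Recall the functions $\mu$ and $R$ defined in \eqref{muR}.

\begin{theorem}\label{main}
Conjecture \ref{conj} is true for every $k$. Formula \eqref{formula} holds for all fluxes,
with
\[
C(k)=\Big(\frac{25}6+k-\frac{k^2}{24}\Big)\log2-\frac32\log k
+\int_0^\infty\Big(\frac{k\,(R(0)-R(x))}{2\sinh x}-\mu(x)R(x)\Big)\frac{dx}x\ .
\]
\end{theorem}

Multiplication of all $x_n,\tilde x_n$ by a $k$-th root of unity produces $k$ solutions
with the same contribution \cite{BHZ}. For $\g=0$ the constant term of $\log(k|Z|)$ is
$\hat f_0(k)=\log k-C(k)$.

\begin{corollary}
We have
\[
\hat f_0(1)=\frac{21\zeta(3)}{16\pi^2}-\frac{37}8\log2,\quad
\hat f_0(2)=\frac{21\zeta(3)}{4\pi^2}-\frac72\log2,\quad
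\hat f_0(4)=\frac{7\zeta(3)}{2\pi^2}-\frac52\log2,
\]
where $\zeta(3)=\sum n^{-3}$.
\end{corollary}

\begin{proof}
For $k=2,4$ we have $\mu=2\tanh(x/2)$ and $R=\frac12\cosh^{-2}(x/2)$. For $k=1$ we have
$\mu=\tanh(x/2)+\tanh x$ and $R=\frac14\cosh^{-2}(x/2)$. Use the integrals
\[
\int_0^\infty\frac{\tanh x}{x\cosh^2x}\,dx=\frac{7\zeta(3)}{\pi^2},\qquad
\int_0^\infty\frac{\tanh2x}{x\cosh^2x}\,dx=2\int_0^\infty\frac{\tanh2x-\tanh x}x\,dx=2\log2 .
\qedhere
\]
\end{proof}

The three numbers are approximately $-3.04595131$, $-1.78659753$, $-1.30658955$. They
agree with the numerical values in formula (20) of \cite{BHR1}.

\subsection{Sums over the roots}
We need a form of the Abel--Plana formula, cf. \cite[Chapter 8]{O}. A prime on a sum means
that a term with $n=A$ is halved. The symbol $\fp$ denotes Hadamard's finite part at the
origin.

\begin{lemma}\label{plana}
Let $A\in\frac12\Z$, $N/2\le A\le N$, and $H=c\ell$. Let $F(y)=F_0(y)+c_1\log y+c_2y^{-2}$,
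where $F_0$ is even and holomorphic for $|\Re y|\le A+H$, $|\Im y|\le H$, and
$F_0,c_1,c_2$ are $O(\ell^C)$. Assume that $F(A+y)\approx F(A-y)$ for $|y|\le H$. Then
\[
\sideset{}{'}\sum_{n\in\Z+\frac12,\ 0<n\le A}F(n)\ \approx\
\fp\!\int_0^AF\,dy+\frac{c_1}2\log2+\frac{c_2\pi^2}2\ .
\]
If $c_1=c_2=0$, then the similar sum over $n\in\Z$ is $\approx\int_0^AF\,dy-F(0)/2$.
\end{lemma}

\begin{proof}
Let $\Gamma_\pm$ be the broken line through the points $0,\ \pm iH,\ A\pm iH,\ A$. Let
$\epsilon=1$ for integer $n$ and $\epsilon=-1$ for half-integer $n$. For holomorphic $F$
the residue theorem expresses the sum minus the integral as
\[
\sum_\pm\int_{\Gamma_\pm}\frac{F(y)\,dy}{\epsilon e^{\mp2\pi iy}-1}\ .
\]
Here terms at both end points are halved, and principal values are taken there. The
horizontal segments give a small contribution. So do the two segments at $A$, which
combine into an integral of $F(A+iv)-F(A-iv)$. The two segments at $0$ cancel when $F$ is
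even. This proves the lemma for $c_1=c_2=0$.

In general, start both paths at $1/4$ and reach the imaginary axis along quarter circles.
The horizontal segments and the segments at $A$ are estimated as before. What remains,
together with $-\fp\int_0^{1/4}F\,dy$, is linear in $F$, vanishes on $F_0$, and does not
depend on $A$. For $\log y$ and $y^{-2}$ it changes by a small amount if $H$ is replaced by
$\infty$. Letting then $A\to\infty$, we find the value $\frac12\log2$ from Stirling's
formula, and the value $\sum_{n\ge1}(n-\frac12)^{-2}=\pi^2/2$.
\end{proof}

We apply the lemma to functions $F(t_y)$ on the rectangle \eqref{rect}. Note that
$dy=(k\la_+/\pi^2+\rho(t))\,dt$. The finite part is the same in the variables $y$ and $t$,
since $t_y$ is odd. Taking $A=M$ and using $t_M\approx\la_-$, we get
\begin{equation}\label{sums}
\sum\nolimits_IF\approx\langle F\rangle-F(0),\qquad
\sum\nolimits_JF\approx\langle F\rangle+c_1\log2+c_2\pi^2,
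\end{equation}
where
\[
\langle F\rangle=2\fp\!\int_0^{\la_-}F(t)\Big(\frac{k\la_+}{\pi^2}+\rho(t)\Big)dt .
\]
For an exponentially decaying integrand the path may be replaced by $(0,\infty)$ with a
small error.

\begin{lemma}\label{first sums}
We have $\sum_J1/(hz_+')\approx4\ell/\pi$ and
\[
\log\frac{\prod_J|h|}{\prod_I|e^fh|}\approx-2k\beta\ell+(k+1)\log2-\log k
-2\int_0^\infty f\rho\,dt .
\]
\end{lemma}

\begin{proof}
Near $y=M$ the functions $1/(hz_+')$, $\log h$, $f$ are constant up to a small error, so
\eqref{sums} applies.

For $F=1/(hz_+')$ we have $c_1=0$ and $c_2\pi^2=2z_+'(0)/k=2\la_+/\pi+2\pi\rho(0)/k$. Also
$\langle F\rangle\approx\frac2\pi(\la_-+j)$, where $j=\fp\int_0^\infty(1/h-1)\,dt$. Observe
that
\[
R(x)=1-\frac1{h(2x/k)}+\frac{k\cosh x}{2\sinh^2x},\qquad
\fp\!\int_0^\infty\frac{\cosh x}{\sinh^2x}\,dx=0 .
\]
Fourier inversion in Lemma \ref{phase} gives
$\rho(0)=\frac2{\pi^2}\int_0^\infty R\,dx=-kj/\pi^2$. The terms with $j$ cancel, and the sum
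is $\approx2(\la_++\la_-)/\pi=4\ell/\pi$.

For $F=\log h$ we have $c_1=2$, $c_2=0$. The function
$e^fh=(2\cosh t)^k\tanh t/(2\sinh kt)$ is even, holomorphic and non-zero on the
parallelogram. Its value at $0$ is $2^{k-1}/k$. So the logarithm in question is
$\approx-\Re\langle f\rangle+2\log2+\log(2^{k-1}/k)$. Finally,
$\langle f\rangle\approx2k\beta\la_++2\int_0^\infty f\rho\,dt$.
\end{proof}

For $n\in I$ set
\[
S_n=\sum_{m\in I}\Big(\log|2\sinh(\al_n^+-\al_m^-)|
-2\log\Big|2\cosh\frac{\al_n^+-\al_m^+}2\Big|\Big).
\]

\begin{lemma}\label{double sum}
We have
\[
\sum_{n\in I}S_n\approx-\frac{kN\ell}2+\frac{k^2\la_+\la_-\ell}{3\pi^2}+\frac{k^2\ell}{24}
-\frac k2\log2+k\int_0^\infty\rho\,\log(2\cosh t)\,dt .
\]
\end{lemma}

\begin{proof}
The reflection gives $S_{N+1-n}\approx S_n$. Let $n\le M$ and $t=t_n$. Since
$\Re\al_m^-=\Re\al_m^+$,
\[
S_n=\log|g_-(\al_n^+)|+2\Re\sum_{m\in I}
\Big(\Log(1+e^{\al_m^--\al_n^+})-\Log(1+e^{\al_m^+-\al_n^+})\Big).
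\]
The first term is $\approx-k\Re s(t)/2$ by \eqref{approx}.

Let $A=\lfloor3N/5\rfloor$. The terms with $m\ge A$ are small. By \eqref{overlap}, the
other terms are $\approx F(\bar t_m)-F(t_m)$, where $F(r)=\Log(1+\cosh t/\cosh r)$. The
function $F$ is even, holomorphic and $O(\ell)$ on $V$, since
$|\arg\cosh t|+|\arg\cosh r|<1+3/2<\pi$. It is $O(e^{\ell-\Re r})$ for $\Re r>\ell+C$, and
hence small near $t_A$ and $\bar t_A$. Apply Lemma \ref{plana} to the points $t_m$ and to
the points $\bar t_m$, which solve $z_-=\pi m$. The sum over $m$ is
\[
\approx\frac1\pi\int_0^\infty F\cdot(z_-'-z_+')\,dr=-\frac{ik}{2\pi}\int_0^\infty F\,dr .
\]
The derivative of the last integral with respect to $t$ is
$\sinh t\int_0^\infty dr/(\cosh r+\cosh t)=t$. So the integral is $t^2/2$ plus a real
constant. Thus for all $n\in I$,
\[
S_n\approx\Re\Psi(t_{n^*}),\qquad
\Psi(t)=-\frac{k\ell}2+\frac k2\log(2\cosh t)-\frac{ikt^2}{2\pi}\ .
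\]

By \eqref{bulk}, near $y=M$ the function $\Psi(t_y)$ is a quadratic polynomial in $y-M$ up
to a small error. The coefficient of the linear term is
\[
\Big(\frac k2-\frac{ik\la_-}\pi\Big)\frac{\pi^2}{k\la_+}=-i\pi .
\]
It is imaginary, so Lemma \ref{plana} applies to the function
$\Psi(t_y)+\overline{\Psi(t_{\bar y})}$ with $A=M$. The constant term of $\Psi$ contributes
$-kN\ell/2$ to $\sum S_n$. By \eqref{sums} and the formula
$\int_0^\infty\log(1+e^{-2t})\,dt=\pi^2/24$, the other two terms contribute
\[
\Re\Big[\frac{2k^2\la_+}{\pi^2}\Big(\frac{\la_-^2}4+\frac{\pi^2}{48}-\frac{i\la_-^3}{6\pi}\Big)\Big]
+k\int_0^\infty\rho\,\log(2\cosh t)\,dt-\frac k2\log2 .
\]
It remains to use $\Re\la_\pm=\ell$ and $\Re(-i\la_-^2)=-\pi\ell/2$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
By Lemma \ref{ZH} and Theorem \ref{existence}, the left hand side of \eqref{formula} is
$\approx\log\cH(\al)$. Since
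$g_+'(\al_n^+)=\frac12\prod_{m\ne n}\tanh((\al_n^+-\al_m^+)/2)$, formula \eqref{H} can be
written as
\[
\cH(\al)=\frac{|\det\B(\al)|}{\prod_{n\in I}|g_+'(\al_n^+)|^2}\ \exp\sum_{n\in I}S_n .
\]
Theorem \ref{jacobian} and Lemmas \ref{first sums}, \ref{double sum} give
\begin{align*}
\log\cH(\al)\approx{}&\frac{kN\ell}2+\frac{k^2\la_+\la_-\ell}{3\pi^2}+\frac{k^2\ell}{24}
-2k\beta\ell-\ell\\
&+\log\frac{32\ell}{\pi k}+\frac k2\log2+\int_0^\infty\rho\,\big(k\log(2\cosh t)-2f\big)\,dt .
\end{align*}

Substitute $N=2k\la_+\la_-/\pi^2-2\beta$, $\la_+\la_-=\ell^2+\pi^2/16$, and
$3k\beta=k^2/8+1$. The first line becomes
\[
\frac{4k^2\ell^3}{3\pi^2}-2\ell=\frac{\pi\sqrt{2k}}3\Big(\hat N^{3/2}-\frac3k\hat N^{1/2}\Big).
\]

In the second line,
$\log(32\ell/\pi k)=\frac12\log\hat N+\frac92\log2-\frac32\log k$. Use Lemma
\ref{phase}(iii), Parseval's identity, and the formula
$\log\cosh t=\int_0^\infty\frac{1-\cos(2xt/\pi)}{x\sinh x}\,dx$. We get
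\begin{gather*}
\int_0^\infty\rho\,dt=\frac12-\beta,\qquad
2\int_0^\infty\rho f\,dt=\int_0^\infty\mu R\,\frac{dx}x,\\
\int_0^\infty\rho\,\log\cosh t\,dt=\int_0^\infty\frac{R(0)-R(x)}{2x\sinh x}\,dx .
\end{gather*}
The total coefficient of $\log2$ is $\frac92+k-k\beta=\frac{25}6+k-\frac{k^2}{24}$. So the
second line equals $\frac12\log\hat N+C(k)$. Since $\ell\ge c\sqrt N$, small quantities are
$O(e^{-c\sqrt N})$. This completes the proof.
\hfill$\square$

\end{document}
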